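\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\def\eps{\varepsilon}
\def\supp{\operatorname{supp}}
\newcommand{\ud}{\,\mathrm{d}}

\title[Maximal regularity and stability]{Maximal regularity and the stability of non-autonomous Cauchy problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that maximal regularity, the usual sufficient condition for perturbing an abstract parabolic equation by time-dependent terms of highest order, is also necessary. Let $-A$ generate an analytic $C_0$-semigroup on an arbitrary Banach space $X$, and let $p\in[1,\infty]$. Then $A$ has $L^p$-maximal regularity if and only if the solutions of $u'+(A+B(t))u=0$ obey a uniform bound in the corresponding trace space for all small $B\in C([0,1];\cL(D(A),X))$. If maximal regularity fails for $p\in(1,\infty)$, then arbitrarily small continuous perturbations of rank one produce blow-up in $X$ and non-uniqueness, and the solutions of such equations are dense in $C([0,1];X)$. We also determine how much continuity in time is needed without maximal regularity. On every Banach space, a modulus of continuity $o(1/\log(1/\delta))$ yields an evolution family on the trace spaces. This weakens the H\"older and Dini conditions of the Sobolevskii--Tanabe theory. On $L^r$, $1<r<\infty$, $r\neq2$, the exponent of the logarithm can be lowered to $|1/r-1/2|$. In both statements $o$ cannot be replaced by $O$.
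\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the non-autonomous Cauchy problem
\begin{equation}
u'+\cA(t)u=0\ \textrm{ on }(0,1)\quad\textrm{and}\quad u(0)=x. \tag*{$(CP)_{\cA,x}$}
\end{equation}
Here the operators $\cA(t)$ have a common dense domain $D$ in a complex Banach space $X$, each $-\cA(t)$ generates an analytic semigroup, and $t\mapsto\cA(t)\in\cL(D,X)$ is continuous. We ask when this problem is well posed. Two kinds of sufficient conditions are known.

The first is smoothness in time. Sobolevskii \cite{So61} and Tanabe \cite{Ta60} constructed the evolution operator when $\cA$ is H\"older continuous. Their method also works when the modulus of continuity $\omega$ of $\cA$ satisfies the Dini condition $\int_0^1\omega(\delta)\ud\delta/\delta<\infty$; see \cite{Po65}, and \cite{Am95,Lu95} for accounts of this theory.

The second is \emph{$L^p$-maximal regularity} ($L^p$-m.r.\ for short) of the frozen operators $\cA(t)$. Under this hypothesis continuity in time is enough. This was shown by Pr\"uss and Schnaubelt \cite{PrSc01}; see also \cite{DaPrGr79,Am04,ACFP07} and, for singular perturbations, \cite{ThVe26}. For $p\in(1,\infty)$ the hypothesis is automatic in Hilbert spaces \cite{dS64}. By Kalton and Lancien \cite{KaLa00}, it is automatic in no other space with an unconditional basis. For $p=1$ and $p=\infty$ it fails for every unbounded generator on a reflexive space, by the theorems of Guerre-Delabri\`ere \cite{GuDe95} and Baillon \cite{Ba80}. Da Prato and Grisvard \cite{DaPrGr75,DaPrGr79} recover it by passing to real interpolation spaces. Kr\'ol, Masty{\l}o and Sarnowski \cite{KMS25}, whose paper is our starting point, extend their endpoint results to a large class of parameters of the $K$-method.

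In these works maximal regularity serves as a tool. It is elementary that maximal regularity of the frozen operators is necessary for maximal regularity of the non-autonomous problem. That says nothing about whether solutions stay bounded or are unique. Two questions therefore remain. Is maximal regularity needed for well-posedness itself, or only for the known proofs? And if it is absent, how much continuity in time is needed? We answer both questions.

Theorem \ref{thm char} answers the first. For every $p\in[1,\infty]$, an operator $A$ has $L^p$-m.r.\ if and only if the norm of the trace space gives an a priori bound which survives all small continuous perturbations $A+B(t)$. The trace space is $X$ for $p=1$, $(X,D)_{1-1/p,p}$ for $1<p<\infty$, and $D$ for $p=\infty$. Thus the endpoint properties studied in \cite{KaPo08,KMS25} are exactly stability in $X$ and stability in $D$. For $1<p<\infty$ there is a dichotomy. If $A$ lacks maximal regularity, then the perturbed equations place no restriction at all on the trajectory: every continuous path in $X$ is a uniform limit of solutions, with $B(t)$ of rank one and arbitrarily small. Moreover, there are solutions which blow up in $X$, and non-zero solutions with zero initial value; see Theorem \ref{thm flex}. No assumption on the geometry of $X$ is made.

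Theorems \ref{thm modulus} and \ref{thm sharp} answer the second question. Suppose that $X$ has martingale type $q_0$ and martingale cotype $q_1$, and that $\alpha:=1/q_0-1/q_1>0$. Then $(CP)_{\cA,x}$ is governed by an evolution family on the trace spaces with $q_0<p<q_1$, provided that
\begin{equation}\label{log cond}
\omega(\delta)=o\big((\log(1/\delta))^{-\alpha}\big),\qquad \delta\to0.
\end{equation}
The value $\alpha=1$ is admissible in every Banach space, and even then \eqref{log cond} is strictly weaker than the Dini condition. On $L^r$ one has $\alpha=|1/r-1/2|$. For every pair $(q_0,q_1)$ the result becomes false if $o$ is replaced by $O$.

To our knowledge, the necessity statements and the threshold \eqref{log cond} are new. The counterexamples of Fackler \cite{Fa17} and Niebel \cite{Ni26} to Lions' problem also locate a threshold of regularity in time, but for a different question. There the domains vary, the problem is always well posed, and it is maximal regularity that fails.

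Several ideas in the proofs are borrowed. The testing condition in Proposition \ref{testing} adapts a theorem of Journ\'e \cite{Jo83} on singular integrals. The use of fast oscillations in Lemma \ref{relax} follows the pattern of relaxation theorems for differential inclusions \cite{AuCe84} and of convex integration. Section \ref{sec modulus} relies on the principle that maximal regularity always holds in Besov spaces in the time variable \cite{DaPrGr75,Am97}. We use it at smoothness zero, where logarithmic conditions on pointwise multipliers are familiar from the scalar theory \cite{KoSi02}. The operator in Theorem \ref{thm sharp} is of the type introduced in \cite{KaLa00}.

\section{Preliminaries}

Subsection \ref{sub mr} fixes the notation. Subsections \ref{sub ineq} and \ref{sub test} prepare Section \ref{sec nec}, and Subsections \ref{sub dyadic} and \ref{sub mult} prepare Section \ref{sec modulus}. We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ which does not depend on the functions and indices being estimated.

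\subsection{The maximal regularity}\label{sub mr}

Let $D$ be a Banach space which is densely and continuously embedded in $X$. We denote by $\cH(D,X)$ the set of all $A\in\cL(D,X)$ such that $-A$, as an operator in $X$ with domain $D$, generates an analytic $C_0$-semigroup $T$. This set is open in $\cL(D,X)$; see \cite[Theorem I.1.3.1]{Am95}. A \emph{classical solution} of an equation on an interval $J$ is a solution in $C^1(J;X)\cap C(J;D)$. The \emph{trace spaces} are
\[
X_1:=X,\qquad X_p:=(X,D)_{1-1/p,p}\quad(1<p<\infty),\qquad X_\infty:=D.
\]

Let $A\in\cH(D,X)$ and put $Uf(t):=\int_0^tT(t-s)f(s)\ud s$. We say that $A$ has \emph{$L^p$-m.r.} if $Uf\in W^{1,p}(0,1;X)\cap L^p(0,1;D)$ for every $f\in L^p(0,1;X)$. By the closed graph theorem, $U$ is then bounded between these spaces. We use the following known facts; see also \cite[Chapter 17]{HNVW24}.

\begin{itemize}
\item[(a)] For $1<p<\infty$ the property does not depend on $p$ \cite[Theorem 7.1]{Do00}. In this range we simply say that $A$ has \emph{m.r.}
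\item[(b)] The operator $A$ has $L^1$-m.r.\ if and only if $\int_0^1\|AT(t)x\|\ud t\lesssim\|x\|$ for all $x\in X$ \cite[Theorem 3.6]{KaPo08}.
\item[(c)] For $1<p\le\infty$ we have $\|T(\cdot)x\|_{L^p(0,1;D)}\lesssim\|x\|_{X_p}$. For $1\le p<\infty$, the space $W^{1,p}(0,1;X)\cap L^p(0,1;D)$ embeds continuously in $C([0,1];X_p)$; see \cite{Am95,Lu95}.
\end{itemize}

Adding a constant $\lambda$ to $A$ multiplies the solutions of $u'+(A+B(t))u=0$ by $e^{-\lambda t}$, and it does not affect $L^p$-m.r. Our theorems are also invariant under passing to equivalent norms. Whenever a single operator $A$ is considered, we may and do assume that
\begin{equation}\label{normal}
\|T(t)\|\le1,\qquad \|A^jT(t)\|\lesssim t^{-j}e^{-t}\quad(j=1,2,3),\qquad \|x\|_D=\|Ax\|.
\end{equation}
By analyticity, each operator $T(t)$ is injective.

\subsection{The differential inequality}\label{sub ineq}

The following lemma lets us construct solutions first and perturbations afterwards.

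\begin{lemma}\label{selection}
Let $J$ be a compact interval. Suppose that $u\in C^1(J;X)\cap C(J;D)$ has no zeros and that $f:=u'+Au$ satisfies $\|f(t)\|\le\eps\|u(t)\|_D$ on $J$. Then there is $B\in C(J;\cL(D,X))$ such that
\[
u'+(A+B(t))u=0,\qquad \|B(t)\|\le2\eps,\qquad \operatorname{rank}B(t)\le1,
\]
and $B(t)=0$ whenever $f(t)=0$. If $u\in C^\infty(J;D)$, then $B$ is of class $C^\infty$.
\end{lemma}

\begin{proof}
For $t_0\in J$ choose a norm-one functional $x^*\in D^*$ which norms $u(t_0)$. Then $\operatorname{Re}\langle x^*,u(t)\rangle\ge\frac12\|u(t)\|_D$ for $t$ near $t_0$. A smooth partition of unity gives a smooth function $x^*(\cdot)$, with values in the unit ball of $D^*$, which satisfies this inequality on all of $J$. Put $B(t)y:=-\langle x^*(t),y\rangle f(t)/\langle x^*(t),u(t)\rangle$.
\end{proof}

\subsection{The testing condition}\label{sub test}

For $\ell>0$ let
\[
\cV_\ell:=\Big\{v\in C_c^\infty((0,\ell);D):\ \sup_t\|v'(t)+Av(t)\|\le1\Big\}.
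\]
Since $v=U(v'+Av)$, every $v\in\cV_\ell$ satisfies $\sup_t\|v(t)\|\le\ell$.

\begin{proposition}\label{testing}
Let $K,\ell_0>0$.
\begin{itemize}
\item[(i)] If $\int_0^\ell\|Av(t)\|\ud t\le K\ell$ for all $\ell\le\ell_0$ and $v\in\cV_\ell$, then $A$ has m.r.
\item[(ii)] If $\sup_t\|Av(t)\|\le K$ for all $v\in\cV_{\ell_0}$, then $A$ has $L^\infty$-m.r.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\delta>0$. Put $k(t):=AT(t+\delta)$ for $t>0$ and $k(t):=0$ otherwise, and let $Sf:=k*f$ for $X$-valued functions on $\R$. The kernel $k$ is bounded and integrable, and
\begin{equation}\label{kernel}
\|k(t)\|\lesssim t^{-1}e^{-t},\qquad\|k'(t)\|\lesssim t^{-2}\qquad(t>0).
\end{equation}
Here and below the implied constants do not depend on $\delta$. Put $\ell_1:=\ell_0/4$.

(i) Let $\ell\le\ell_1$ and let $f\in C_c^\infty((0,\ell);X)$ with $\|f\|_\infty\le1$. Take a smooth function $\chi$ which equals $1$ on $(-\infty,3\ell]$, vanishes in a neighbourhood of $[4\ell,\infty)$, and satisfies $|\chi'|\le2/\ell$. For $v:=\chi\,UT(\delta)f$ we have
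\[
v'+Av=T(\delta)f+\chi'\,UT(\delta)f .
\]
Hence
\begin{equation}\label{cutoff}
v/3\in\cV_{4\ell}\quad\textrm{and}\quad Av=Sf\ \textrm{ on }[0,3\ell].
\end{equation}
It follows that $\int_0^{3\ell}\|Sf\|\le12K\ell$. Since $k$ is bounded, approximation in $L^1$ extends this to all measurable $f$ supported in $[0,\ell]$ with $\|f\|_\infty\le1$. For $\ell=\ell_1$, the first bound in \eqref{kernel} then gives $\|Sf\|_1\lesssim1$. Longer intervals can be covered by intervals of length $\ell_1$. By translation invariance we obtain, for every interval $I$,
\begin{equation}\label{local}
\int_I\|Sf\|\ud t\lesssim|I|\,\|f\|_\infty\qquad\textrm{if }\supp f\subset I.
\end{equation}

Let $g$ be bounded and let $I$ be an interval. Apply \eqref{local} to the restriction of $g$ to the concentric interval $3I$, and apply the second bound in \eqref{kernel} to the rest of $g$. This shows that the scalar function $h:=\|Sg(\cdot)\|$ satisfies $\|h\|_{BMO}\lesssim\|g\|_\infty$. Let $N:=\max(1,\|S\|_{L^2\to L^2})$, which is finite. The Fefferman--Stein inequality for the sharp maximal function gives $\|h\|_4^2\lesssim\|h\|_2\|h\|_{BMO}$ for $h\in L^2$. Therefore
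\begin{equation}\label{L4}
\|Sg\|_4^4\lesssim N^2\|g\|_\infty^3\|g\|_1,\qquad g\in L^1\cap L^\infty.
\end{equation}

Now let $f\in L^1(\R;X)$ and $\lambda>0$. Take the Calder\'on--Zygmund decomposition $f=g+b$ at height $\mu:=\lambda N^{-1/2}$. The tripled intervals of the decomposition have total length $\lesssim\|f\|_1/\mu$. By \eqref{kernel}, the integral of $\|Sb\|$ outside them is $\lesssim\|f\|_1$. Applying \eqref{L4} to $g$, we get
\[
|\{\|Sf\|>\lambda\}|\lesssim\Big(\frac1\mu+\frac1\lambda+\frac{N^2\mu^3}{\lambda^4}\Big)\|f\|_1\lesssim\frac{N^{1/2}}{\lambda}\|f\|_1 .
\]
On the other hand, the Benedek--Calder\'on--Panzone theorem \cite{BeCaPa62}, \cite[Section 11.2]{HNVW24} gives $\|S\|_{L^4\to L^4}\lesssim N$. Marcinkiewicz interpolation yields $N\lesssim(N^{1/2})^{1/3}N^{2/3}=N^{5/6}$. Thus $N\lesssim1$.

Letting $\delta\to0$, we obtain $\|AUf\|_{L^2(0,1;X)}\lesssim\|f\|_{L^2(0,1;X)}$ for $f\in C([0,1];D)$. By density and the closedness of $A$, the operator $A$ has $L^2$-m.r.

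(ii) The hypothesis of (i) holds, so $A$ has m.r. Let $f\in L^\infty(0,1;X)$, extended by zero, and let $t\in(0,1)$. By \eqref{cutoff} and the same approximation, the part of $f$ on $[t-\ell_1,t]$ contributes at most $3K\|f\|_\infty$ to $\|Sf(t)\|$. By \eqref{kernel}, the remaining part contributes $\lesssim\|f\|_\infty$. For almost every $t$ we have $Uf(t)\in D$, and then $Sf(t)=T(\delta)AUf(t)$. Letting $\delta\to0$ shows that $AUf\in L^\infty(0,1;X)$.
\end{proof}

\subsection{The dyadic norm}\label{sub dyadic}

Fix $p\in(1,\infty)$. Let $E_k$ be the conditional expectation on $[0,1)$ with respect to the dyadic intervals of length $2^{-k}$. Put $\Delta_0:=E_0$ and $\Delta_k:=E_k-E_{k-1}$ for $k\ge1$. For a Banach space $Y$ and $f\in L^p(0,1;Y)$ set
\[
|f|_{Y,N}:=\Big(\sum_{k=0}^N\|\Delta_kf\|_{L^p(0,1;Y)}^p\Big)^{1/p},\qquad |f|_Y:=\sup_N|f|_{Y,N}\in[0,\infty].
\]
This is a dyadic Besov norm of smoothness zero. We need the truncated norms because $|f|_Y$ may be infinite for continuous $f$. With $K(\cdot,\cdot)$ denoting the $K$-functional of $(X,D)$, recall that
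\begin{equation}\label{K norm}
\|x\|_{X_p}^p\simeq\sum_{k\ge0}2^{k(p-1)}K(2^{-k},x)^p .
\end{equation}

\begin{lemma}\label{dyadic}
Let $u\in C^1([0,1];X)\cap C([0,1];D)$ and $f:=u'+Au$. The following assertions hold.
\begin{itemize}
\item[(i)] $|u|_{D,N}\le C\big(\|u(0)\|_{X_p}+|f|_{X,N}\big)+o(1)$ as $N\to\infty$, with $C$ independent of $u$ and $N$.
\item[(ii)] $\sup_t\|u(t)\|_{X_p}\lesssim|u'|_X+|u|_D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $x:=u(0)$, so that $Au=AT(\cdot)x+f-(Uf)'$. Let $k\ge1$ and $h:=2^{-k}$. On the interval $[2ih,(2i+2)h)$ we have
\[
\Delta_k(AT(\cdot)x)=\pm\frac1{2h}\,T(2ih)(I-T(h))^2x .
\]
Moreover, $\|T(2ih)(I-T(h))\|\lesssim(1+i)^{-1}$ and $\|(I-T(h))x\|\lesssim K(h,x)$. Since $p>1$, summation over $i$ and $k$ and \eqref{K norm} give $|AT(\cdot)x|_X\lesssim\|x\|_{X_p}$.

It remains to estimate $(Uf)'$. We claim that, for some $c>0$,
\begin{equation}\label{almost diag}
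\|\Delta_k(U\Delta_jf)'\|_p\lesssim2^{-c|j-k|}\|\Delta_jf\|_p,\qquad j,k\ge0.
\end{equation}
The function $\Delta_k(Uf)'$ is determined by the values of $Uf$ at finitely many points, so it depends continuously on $f\in L^p$. Hence \eqref{almost diag} and Young's inequality imply
\[
|(Uf)'|_{X,N}\lesssim|f|_{X,N}+\sup_{j>N}\|\Delta_jf\|_p .
\]
The last term tends to zero, and (i) follows.

To prove \eqref{almost diag}, let $j\ge1$ and now put $h:=2^{-j}$. Write
\[
\Delta_jf=\sum_ay_a\big(1_{[a,a+h)}-1_{[a+h,a+2h)}\big),
\]
where $a$ runs through the multiples of $2h$ in $[0,1)$. With the convention $T(t)=0$ for $t<0$, we have
\[
(U\Delta_jf)'(t)=\sum_aG(t-a)y_a,\qquad G(t):=T(t)-2T(t-h)+T(t-2h).
\]
Let $H(t):=\int_0^tG(s)\ud s$. By \eqref{normal}, for $t>0$,
\[
\|G(t)\|\lesssim(1+t/h)^{-2},\qquad\|H(t)\|\lesssim h(1+t/h)^{-1}.
\]
Also, $\|G'(t)\|\lesssim h^2t^{-3}$ for $t\ge3h$. For $0<t<3h$, the norm $\|G'(t)\|$ is bounded by a constant divided by the distance from $t$ to $\{0,h,2h\}$.

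Put $n(t,a):=\|(\Delta_kG(\cdot-a))(t)\|$. Suppose that
\[
\int_0^1n(t,a)\ud t\lesssim h\gamma_1\quad\textrm{and}\quad\sum_an(t,a)\lesssim\gamma_2 .
\]
By H\"older's inequality, the left-hand side of \eqref{almost diag} is then $\lesssim\gamma_1^{1/p}\gamma_2^{1-1/p}\|\Delta_jf\|_p$. The bound on $G$ shows that $\gamma_1=\gamma_2=1$ is always possible. We improve one of the two.

Let $k>j$. On a dyadic interval of length $2^{1-k}$, the number $n(t,a)$ is at most the oscillation of $G(\cdot-a)$ on that interval. By the bounds on $G$ and $G'$, the sum of these oscillations is $\lesssim1+k-j$. So we may take $\gamma_1=(1+k-j)2^{j-k}$.

Let $k<j$, and let $Q=[b,b']$ be a dyadic interval of length $2^{-k}$ or $2^{1-k}$. We estimate the averages of $G(\cdot-a)$ over $Q$. They vanish for $a\ge b'$. For $b-|Q|\le a<b'$ they are bounded by $|Q|^{-1}(\|H(b'-a)\|+\|H(b-a)\|)$, and the sum of these bounds is $\lesssim(1+j-k)2^{k-j}$. For $a<b-|Q|$ they are $\lesssim h^2(b-a)^{-2}$, and the sum is $\lesssim2^{k-j}$. So we may take $\gamma_2=(1+j-k)2^{k-j}$.

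This proves \eqref{almost diag} for $j\ge1$. For $j=0$ the first of the two arguments applies, with $G=T$, $h=1$ and the single point $a=0$.

(ii) Put $a_j:=\|\Delta_ju'\|_{L^p(X)}+\|\Delta_ju\|_{L^p(D)}$. The supremum norms of $\Delta_ju'$ and $\Delta_ju$ are at most $2^{j/p}a_j$. Let $Q$ be a closed dyadic interval of length $2^{-k}$ containing $t$, and let $u_Q$ be the average of $u$ over $Q$. Then $\|u_Q\|_D\le\sum_{j\le k}2^{j/p}a_j$. For $j\ge1$, the function $\Delta_ju'$ has mean zero on dyadic intervals of length $2^{1-j}$. Hence, for $s\in Q$,
\[
\|u(t)-u(s)\|\le\sum_j\Big\|\int_s^t\Delta_ju'\Big\|\lesssim\sum_j\min(2^{-k},2^{-j})\,2^{j/p}a_j .
\]
The decomposition $u(t)=(u(t)-u_Q)+u_Q$ now gives
\[
2^{k(1-1/p)}K(2^{-k},u(t))\lesssim\sum_{j\le k}2^{-(k-j)/p}a_j+\sum_{j>k}2^{-(j-k)(1-1/p)}a_j .
\]
Young's inequality and \eqref{K norm} complete the proof.
\end{proof}

\subsection{The pointwise multipliers}\label{sub mult}

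Let $1\le q_0\le2\le q_1\le\infty$. The space $X$ has \emph{martingale type $q_0$ and cotype $q_1$} if
\[
\Big\|\big\|(\|d_k\|)_k\big\|_{\ell^{q_1}}\Big\|_p\lesssim\Big\|\sum_kd_k\Big\|_{L^p(X)}\lesssim\Big\|\big\|(\|d_k\|)_k\big\|_{\ell^{q_0}}\Big\|_p
\]
for all finite $X$-valued martingale difference sequences. The definition does not depend on $p\in(1,\infty)$. Every Banach space has martingale type $1$ and cotype $\infty$. For $1<r<\infty$, the space $L^r$ has martingale type $\min(r,2)$ and cotype $\max(r,2)$. See \cite{Pi75} and \cite[Section 3.5]{HNVW16}.

Assume that $X$ has these properties and that $q_0<p<q_1$. The space $D$ has them too, being isomorphic to $X$. Put
\[
\beta_0:=\frac1{q_0}-\frac1p>0,\qquad\beta_1:=\frac1p-\frac1{q_1}>0,\qquad\alpha:=\beta_0+\beta_1 .
\]
By H\"older's inequality, for $N\ge1$,
\begin{equation}\label{type}
\|E_Ng\|_{L^p(D)}\lesssim N^{\beta_0}|g|_{D,N},\qquad|f|_{X,N}\lesssim N^{\beta_1}\|f\|_{L^p(X)}.
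\end{equation}
For $B\in C([0,1];\cL(D,X))$ let $\omega_B(\delta):=\sup_{|t-s|\le\delta}\|B(t)-B(s)\|$ and
\[
[B]:=\sup_t\|B(t)\|+\sup_{k\ge1}k^\alpha\omega_B(2^{-k}).
\]

\begin{lemma}\label{multiplier}
If $[B]<\infty$ and $g\in L^p(0,1;D)$, then
\[
|Bg|_{X,2^n}\le C[B]\,|g|_{D,2^n}+o(1)\qquad\textrm{as }n\to\infty,
\]
with $C$ independent of $B$, $g$ and $n$. In particular, $|Bg|_X\le C[B]\,|g|_D$.
\end{lemma}

\begin{proof}
For a function $g$ put $g^{(0)}:=E_1g$ and $g^{(m)}:=(E_{2^m}-E_{2^{m-1}})g$ for $m\ge1$. Put $B_0:=0$ and $B_m:=E_{2^{m-1}}B$. Then $\|B-B_m\|_\infty\lesssim[B]2^{-m\alpha}$.

Let $l,m\ge0$ and $\mu:=\max(l,m)$. We first consider $(B_\mu g^{(m)})^{(l)}$. If $l>m$, then $B_lg^{(m)}$ is fixed by $E_{2^{l-1}}$, so this term vanishes. If $l\le m$ and $m\ge1$, we use that multiplication by $B_m$ commutes with $\Delta_k$ for $k>2^{m-1}$. The term then vanishes for $l<m$, and for $l=m$ its norm $|\cdot|_X$ is at most $[B]\,|g^{(m)}|_D$. Next, by \eqref{type},
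\begin{align*}
\big|((B-B_\mu)g^{(m)})^{(l)}\big|_X&\lesssim2^{l\beta_1}\,[B]2^{-\mu\alpha}\,2^{m\beta_0}|g^{(m)}|_D\\
&\le[B]\,2^{-\min(\beta_0,\beta_1)|l-m|}|g^{(m)}|_D .
\end{align*}
Let $N:=2^n$. Young's inequality gives $|BE_Ng|_{X,N}\lesssim[B]\,|g|_{D,N}$.

Finally, let $r:=g-E_Ng$. Then $E_N(Br)=E_N((B-E_NB)r)$. By \eqref{type},
\[
|Br|_{X,N}\lesssim N^{\beta_1-\alpha}[B]\,\|g\|_{L^p(D)},
\]
which tends to zero as $n\to\infty$.
\end{proof}

\section{Necessity of maximal regularity}\label{sec nec}

Throughout this section $X$ is an arbitrary Banach space and $A\in\cH(D,X)$. We study the equation
\begin{equation}\label{pert}
u'+(A+B(t))u=0 .
\end{equation}
Recall that $A+B(t)\in\cH(D,X)$ when $\|B(t)\|$ is small.

\subsection{The equations without maximal regularity}

\begin{theorem}\label{thm flex}
Suppose that $A$ does not have m.r., and let $\eps>0$. In each of the following assertions there exists $B\in C([0,1];\cL(D,X))$, with $\|B(t)\|\le\eps$ and $\operatorname{rank}B(t)\le1$ for all $t$, which has the stated property.
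\begin{itemize}
\item[(i)] Given $w\in C([0,1];X)$ and $\delta>0$, the function $B$ is of class $C^\infty$, and \eqref{pert} has a classical solution $u$ on $[0,1]$ with $\sup_t\|u(t)-w(t)\|\le\delta$.
\item[(ii)] Given $x\in D\setminus\{0\}$, the function $B$ is of class $C^\infty$ on $[0,1)$, $B(1)=0$, and \eqref{pert} has a classical solution $u$ on $[0,1)$ with
\[
u(0)=x\quad\textrm{and}\quad\lim_{t\to1}\|u(t)\|_X=\infty .
\]
\item[(iii)] The function $B$ is of class $C^\infty$ on $(0,1]$, $B(0)=0$, and \eqref{pert} has a non-zero classical solution $u$ on $(0,1]$ such that $u\in W^{1,1}(0,1;X)\cap L^1(0,1;D)$ and $\|u(t)\|=O(t^N)$ as $t\to0$ for every $N$.
\end{itemize}
\end{theorem}

The proof rests on the next lemma. Its idea is as follows. Without maximal regularity, a small and rapidly oscillating force can make $\|Au\|$ very large on average while $u$ hardly moves in $X$. Any prescribed force can then be concentrated on the times at which $\|Au\|$ is large, and there it is relatively small.

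\begin{lemma}\label{relax}
Suppose that $A$ does not have m.r. Let $J$ be a compact interval, let $w\in C^\infty(J;D(A^2))$ have no zeros, and put
\[
g:=w'+Aw,\qquad m:=\min_J\|Aw\|,\qquad M:=\max_J\|Aw\|,\qquad G:=\max_J\|g\| .
\]
For all $\eps,\delta>0$ there exists $u\in C^\infty(J;D)$ without zeros such that:
\begin{itemize}
\item[(i)] $\|u'+Au\|\le\eps\|Au\|$ on $J$;
\item[(ii)] $\|u-w\|\le\delta$ on $J$, and $u(t)=w(t)$ if $\operatorname{dist}(t,\supp g)>\delta$;
\item[(iii)] $\int_J\|Au\|\ud t\le|J|\,\big(2M+90\,GM/(\eps m)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $G>0$. Put
\[
\eta:=\frac{\eps m}6,\qquad K:=\frac{30\,GM}{\eps\eta m}.
\]
By compactness there is $h>0$ such that $\|T(h)Aw\|\ge3m/4$ on $J$. By Proposition \ref{testing}(i), there are arbitrarily small $\ell$ and $v\in\cV_\ell$ with $\int_0^\ell\|Av\|>K\ell$. After multiplying $v$ by a number in $(0,1)$, we have $\int_0^\ell\|Av\|=K\ell$. We take $\ell\le\min(\delta,|J|)$ so small that
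\begin{gather*}
(\eta+G)\ell\le\delta,\qquad \|AT(h)\|(\eta+G)\ell\le m/4,\\
\ell\max_J\|Ag\|\le M,\qquad\ell\max_J\|g'+Ag\|\le\eta .
\end{gather*}

Let $V$ be the sum of the translates $v(\cdot-i\ell)$ over those $i\in\ZZ$ for which $[i\ell,(i+1)\ell]$ meets $\supp g$. Choose $\psi\in C_c^\infty(0,\ell)$ with $0\le\psi\le\|Av\|$ and $\int\psi\ge K\ell/2$. Let $\varphi$ be the $\ell$-periodic extension of $\ell\psi/\int\psi$. Then $\varphi$ has mean value $1$, and
\[
0\le\varphi\le\frac2K\|AV\|\quad\textrm{on }\supp g .
\]
The function $\Phi(t):=\int_0^t(\varphi(s)-1)\ud s$ satisfies $|\Phi|\le\ell$. We define
\[
u:=w+\eta V+\Phi g .
\]
Then $\|u-w\|\le(\eta+G)\ell$, and (ii) follows. A direct computation gives
\begin{equation}\label{force}
u'+Au=\varphi g+\eta(V'+AV)+\Phi(g'+Ag).
\end{equation}

We need two lower bounds for $\|Au\|$. Since $T(h)$ is a contraction,
\[
\|Au\|\ge\|T(h)Au\|\ge\|T(h)Aw\|-\|AT(h)\|\,\|u-w\|\ge m/2 .
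\]
In particular, $u$ has no zeros. Consequently,
\[
\eta\|AV\|\le\|Au\|+2M\le\frac{5M}m\|Au\| .
\]
The first term on the right of \eqref{force} therefore has norm at most
\[
\frac{2G}K\|AV\|\le\frac{10\,GM}{K\eta m}\|Au\|=\frac\eps3\|Au\| .
\]
Each of the other two terms has norm at most $\eta\le\frac\eps3\|Au\|$. This proves (i). Finally, $\int_J\|Au\|\le2M|J|+\eta K(|J|+2\ell)$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm flex}]
(i) Bounded operators have m.r., so $X$ and its dense subspace $D(A^2)$ are infinite-dimensional. Approximate $w$ by a polynomial with coefficients in $D(A^2)$. Add to it a small vector of $D(A^2)$ which lies outside the span of the coefficients. The resulting function has no zeros. Now apply Lemmas \ref{relax} and \ref{selection}.

(ii) Let $J_n:=[1-2^{-n},1-2^{-n-1}]$ for $n\ge1$. Choose a smooth non-decreasing function $\beta$ on $[0,1)$ which equals $1$ on $[0,1/2]$, is constant near each endpoint of each $J_n$, and tends to $\infty$ at $1$. Put $w(t):=\beta(t)T(t)x$. Then $w'+Aw=\beta'T(\cdot)x$ vanishes near the endpoints of the intervals $J_n$.

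Apply Lemma \ref{relax} on $J_n$ with $2^{-n-1}\eps$ in place of $\eps$, and with $\delta\le1$ so small that $u=w$ near the endpoints of $J_n$. Lemma \ref{selection} provides a smooth $B$ on $J_n$ which vanishes near the endpoints and satisfies $\|B\|\le2^{-n}\eps$. Put $u:=w$ and $B:=0$ on $[0,1/2]$, and $B(1):=0$. The pieces fit together, $B$ is continuous on $[0,1]$, and
\[
\|u(t)\|\ge\beta(t)\|T(1)x\|-1\to\infty\qquad\textrm{as }t\to1.
\]

(iii) Fix $x\in D\setminus\{0\}$ and let $J_n:=[2^{-n-1},2^{-n}]$ for $n\ge0$. Choose a smooth $\beta$ which increases from $2^{-(n+1)^2}$ to $2^{-n^2}$ on $J_n$, is constant near the endpoints, and satisfies $|\beta'|\lesssim2^{n-n^2}$ on $J_n$. Proceed as in (ii), with $\delta\le2^{-n^2}$ on $J_n$. Then $u\neq0$ and $\|u\|\lesssim2^{-n^2}$ on $J_n$.

On $J_n$ we have $M\lesssim2^{-n^2}$, $M/m\lesssim4^n$ and $G\lesssim2^{n-n^2}$. Lemma \ref{relax}(iii) gives $\int_{J_n}\|Au\|\lesssim8^n2^{-n^2}$. Hence $u\in L^1(0,1;D)$, and the equation shows that $u'\in L^1(0,1;X)$.
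\end{proof}

\subsection{The characterization of $L^p$-m.r.}

\begin{theorem}\label{thm char}
Let $p\in[1,\infty]$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] The operator $A$ has $L^p$-m.r.
\item[(ii)] There are $\eps,C>0$ with the following property. If $\tau\in(0,1]$ and $B\in C([0,\tau];\cL(D,X))$ satisfies $\sup_t\|B(t)\|\le\eps$, then every classical solution $u$ of \eqref{pert} on $[0,\tau]$ satisfies
\[
\|u(\tau)\|_{X_p}\le C\|u(0)\|_{X_p}.
\]
\end{itemize}
For $1<p<\infty$ they are also equivalent to each of the next two assertions, in which $B$ ranges over all functions in $C([0,1];\cL(D,X))$ with $\sup_t\|B(t)\|\le\eps$.
\begin{itemize}
\item[(iii)] For some $\eps>0$, every classical solution of \eqref{pert} on $[0,1)$ is bounded in $X$.
\item[(iv)] For some $\eps>0$, every classical solution of \eqref{pert} on $(0,1]$ with $\|u(t)\|=O(t)$ as $t\to0$ vanishes identically.
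\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is the standard perturbation argument. Let $f:=-Bu$ on $(0,\tau)$ and $f:=0$ on $(\tau,1)$. Then $\tilde u:=T(\cdot)u(0)+Uf$ extends $u$. By (i) and the facts (b) and (c) of Subsection \ref{sub mr},
\[
\|\tilde u\|_{W^{1,p}(0,1;X)}+\|\tilde u\|_{L^p(0,1;D)}\lesssim\|u(0)\|_{X_p}+\eps\|u\|_{L^p(0,\tau;D)} .
\]
For small $\eps$ the last term can be absorbed. Then (ii) follows from (c), or from the continuity of $u$ in $D$ when $p=\infty$.

\smallskip
\emph{The case $1<p<\infty$.} Clearly (ii) implies (iii). By Theorem \ref{thm flex}, each of (iii) and (iv) implies (i). To see that (i) implies (iv), let $\chi$ be a smooth function which vanishes on $[0,\delta]$, equals $1$ on $[2\delta,1]$, and satisfies $|\chi'|\le2/\delta$. Then $\chi u=U(\chi'u-B\chi u)$. For small $\eps$, $L^2$-m.r.\ gives
\[
\|\chi u\|_{L^2(0,1;D)}\lesssim\|\chi'u\|_{L^2(0,1;X)}=O(\delta^{1/2}).
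\]
Letting $\delta\to0$ shows that $u=0$.

\smallskip
\emph{The case $p=\infty$.} Assume (ii). Fix $x\in D$ with $\|Ax\|=1$, and choose $\ell_0\in(0,1)$ such that $\|AT(2\ell_0)x\|\ge3/4$. Let $0<\eta\le\eps/4$ satisfy $\eta\ell_0\|AT(\ell_0)\|\le1/4$. For $v\in\cV_{\ell_0}$ consider $u:=T(\cdot)x+\eta v$ on $[0,\ell_0]$. We have
\[
\|Au\|\ge\|T(\ell_0)Au\|\ge\tfrac12,\qquad\|u'+Au\|\le\eta\le\tfrac\eps2\|Au\| .
\]
By Lemma \ref{selection} and (ii), $\|Au\|\le C$ on $[0,\ell_0]$. Thus $\|Av\|\le(C+1)/\eta$, and Proposition \ref{testing}(ii) gives (i).

\smallskip
\emph{The case $p=1$.} Assume (ii). Fix $e\in D$ with $\|Ae\|=1$, and put $c:=\|AT(2)e\|>0$ and $L:=2\|AT(1)\|/c$. For $x\in D\setminus\{0\}$ and $\eta>0$ let
\[
\beta(t):=L\|x\|+\eta\int_0^t\|AT(s)x\|\ud s,\qquad u(t):=T(t)x+\beta(t)T(t)e .
\]
On $[0,1]$ we have
\[
\|Au\|\ge\|T(1)Au\|\ge c\beta-\|AT(1)\|\,\|x\|\ge c\beta/2 .
\]
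Hence $\|AT(t)x\|\le\|Au(t)\|+\beta(t)\le(1+2/c)\|Au(t)\|$. Since $u'+Au=\eta\|AT(t)x\|\,T(t)e$, we can fix $\eta$, independently of $x$, so that $\|u'+Au\|\le\frac\eps2\|Au\|$. By Lemma \ref{selection} and (ii),
\[
\beta(1)\|T(1)e\|\le\|u(1)\|+\|x\|\le C\|u(0)\|+\|x\|\lesssim\|x\| .
\]
Thus $\int_0^1\|AT(t)x\|\ud t\lesssim\|x\|$ for $x\in D$. By Fatou's lemma this extends to all $x\in X$, and (i) follows from the fact (b).
\end{proof}

\section{The modulus of continuity in the Sobolevskii--Tanabe theorem}\label{sec modulus}

Let $\cA\colon[0,1]\to\cH(D,X)$ be continuous, and put $\omega:=\omega_\cA$. Let $\cA_n$ be the piecewise affine function which agrees with $\cA$ at the points $i2^{-n}$. For large $n$ it is a Lipschitz function with values in $\cH(D,X)$. By the Sobolevskii--Tanabe theorem, it has an evolution operator $U_n(t,s)$, $0\le s\le t\le1$, which is strongly continuous on $X$ and on $D$. For $x\in D$, the function $U_n(\cdot,s)x$ is the unique classical solution on $[s,1]$ of $u'+\cA_n(t)u=0$, $u(s)=x$; see \cite[Section II.4]{Am95}.

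\begin{theorem}\label{thm modulus}
Let $X$ have martingale type $q_0$ and cotype $q_1$, where $\alpha:=1/q_0-1/q_1>0$. Suppose that
\[
\lim_{\delta\to0}\omega(\delta)\,(\log(1/\delta))^\alpha=0 .
\]
Then the following assertions hold for every $p\in(q_0,q_1)$.
\begin{itemize}
\item[(i)] The operators $U_n(t,s)$ converge in the norm of $\cL(X_p)$, uniformly for $0\le s\le t\le1$. The limit $U(t,s)$ is a strongly continuous evolution family on $X_p$.
\item[(ii)] Every classical solution of $u'+\cA(\cdot)u=0$ on an interval $[s,t]\subset[0,1]$ satisfies $u(t)=U(t,s)u(s)$. In particular, $\|u(t)\|_{X_p}\le C\|u(s)\|_{X_p}$ with $C$ independent of $u$, $s$ and $t$.
\end{itemize}
In particular, on an arbitrary Banach space these conclusions hold for all $p\in(1,\infty)$ whenever $\omega(\delta)\log(1/\delta)\to0$.
\end{theorem}

We first prove a local estimate, with $[\,\cdot\,]$ as in Subsection \ref{sub mult}.

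\begin{proposition}\label{local est}
Let $X$ and $p$ be as in Theorem \ref{thm modulus}, and let $A\in\cH(D,X)$. There is $\eps>0$ with the following property. If $[B_i]\le\eps$ and $u_i$ is a classical solution of $u'+(A+B_i(t))u=0$ on $[0,1]$, for $i=1,2$, then
\[
\sup_t\|u_1(t)-u_2(t)\|_{X_p}\lesssim\|u_1(0)-u_2(0)\|_{X_p}+[B_1-B_2]\,\|u_2(0)\|_{X_p}.
\]
\end{proposition}

\begin{proof}
Let $[B]\le\eps$, and let $u$ be a classical solution of $u'+(A+B(t))u=g$ with $|g|_X<\infty$. By Lemmas \ref{dyadic}(i) and \ref{multiplier}, for $N=2^n\to\infty$,
\[
|u|_{D,N}\le C\big(\|u(0)\|_{X_p}+|g|_X+\eps|u|_{D,N}\big)+o(1).
\]
The number $|u|_{D,N}$ is finite. If $C\eps\le1/2$, we may absorb it and let $n\to\infty$. This bounds $|u|_D$. The equation and Lemma \ref{multiplier} then bound $|u'|_X$. With Lemma \ref{dyadic}(ii) we arrive at
\begin{equation}\label{a priori}
\sup_t\|u(t)\|_{X_p}+|u|_D\lesssim\|u(0)\|_{X_p}+|g|_X .
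\end{equation}
Apply \eqref{a priori} first to $u_2$ with $g=0$. Then apply it to $u_1-u_2$, with $B=B_1$ and $g=(B_2-B_1)u_2$. By Lemma \ref{multiplier}, $|g|_X\lesssim[B_1-B_2]\,|u_2|_D$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm modulus}]
Put $\cA_\infty:=\cA$. We have $\|\cA_n-\cA\|_\infty\le\omega(2^{-n})$ and $\omega_{\cA_n}\le3\omega$. For $\delta\ge2^{-n}$ the second bound follows from the first. For $\delta<2^{-n}$ it follows from the Lipschitz constant $2^n\omega(2^{-n})$ of $\cA_n$ and the subadditivity of $\omega$. Therefore
\[
\omega_{\cA_n-\cA}(\delta)\le4\min\big(\omega(\delta),\omega(2^{-n})\big),
\]
and the hypothesis implies that $[\cA_n-\cA]\to0$.

Fix $t_0\in[0,1]$, and let $\eps$ be the constant of Proposition \ref{local est} for $A:=\cA(t_0)$. For an interval $[s,t]\subset[0,1]\cap[t_0-h,t_0+h]$ put
\[
B_n(r):=\cA_n(\min(s+r,t))-A,\qquad r\in[0,1].
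\]
Then $\|B_n\|_\infty\le\omega(h)+\omega(2^{-n})$ and $\omega_{B_n}(\delta)\le3\omega(\min(\delta,2h))$. Hence there are $h>0$ and $n_0$, depending only on $t_0$, such that $[B_n]\le\eps$ for $n_0\le n\le\infty$. Also, $[B_n-B_m]\le[\cA_n-\cA_m]$.

A classical solution for $\cA_n$ on $[s,t]$ can be continued beyond $t$ by the semigroup generated by $-\cA_n(t)$. After a shift of time it becomes a classical solution for $A+B_n$ on $[0,1]$. So Proposition \ref{local est} applies to pairs of such solutions. Taking the second one to be zero, it also bounds each of them.

Finitely many of the intervals $(t_0-h,t_0+h)$ cover $[0,1]$. Hence every interval $[s,t]\subset[0,1]$ is a union of a bounded number of consecutive intervals of the kind just considered. Let $n,m\le\infty$ be large, and let $u$ and $\tilde u$ be classical solutions on $[s,t]$ for $\cA_n$ and $\cA_m$, with the same initial value $x$. Iterating the local estimate, we obtain
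\begin{equation}\label{global}
\|u(t)\|_{X_p}\lesssim\|x\|_{X_p},\qquad\|u(t)-\tilde u(t)\|_{X_p}\lesssim[\cA_n-\cA_m]\,\|x\|_{X_p}.
\end{equation}

Since $D$ is dense in $X_p$, the case of finite $n$ and $m$ shows that the $U_n(t,s)$ are bounded and strongly continuous on $X_p$, and that they form a Cauchy sequence in $\cL(X_p)$, uniformly in $(t,s)$. This proves (i). Taking $m=\infty$ in \eqref{global} and letting $n\to\infty$ proves (ii).
\end{proof}

\begin{remark}
(a) The Dini condition implies the hypothesis with $\alpha=1$, because $\omega(\delta)\log(1/\delta)\le2\int_\delta^{\sqrt\delta}\omega(s)\ud s/s$. The converse fails, as the modulus $1/(\log(1/\delta)\log\log(1/\delta))$ shows.

(b) The conclusion is weaker than that of the classical theorem in two respects. The evolution family acts on trace spaces and not on $X$, and we do not claim that its orbits are strong solutions.
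\end{remark}

\section{Illustrative examples}

We begin by showing that Theorem \ref{thm modulus} is sharp for every pair of exponents.

\begin{theorem}\label{thm sharp}
Let $1\le q_0\le2\le q_1\le\infty$ and $\alpha:=1/q_0-1/q_1>0$. Let $X:=\ell^{q_1}\oplus\ell^{q_0}$, with $c_0$ in place of $\ell^\infty$. There are a dense subspace $D$ and a function $\cA\colon[0,1]\to\cH(D,X)$, of class $C^\infty$ on $[0,1)$, such that
\[
\omega_\cA(\delta)=O\big((\log(1/\delta))^{-\alpha}\big),
\]
and $u'+\cA(t)u=0$ has a classical solution on $[0,1)$ with $\|u(t)\|_X\to\infty$ as $t\to1$.
\end{theorem}

\begin{proof}
\emph{The operator.} Write the elements of $X$ as $(x,y)=(x_j,y_j)_{j\ge0}$, and let $e_j$ be the unit vectors. Define $A$ on its maximal domain $D$ by
\[
(A(x,y))_j:=2^j(x_j,\,x_j+y_j).
\]
The operator $A$ is invertible, and $-A$ generates the semigroup
\[
(T(t)(x,y))_j=e^{-2^jt}(x_j,\,y_j-2^jt\,x_j).
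\]
This semigroup is bounded and analytic, because $\sum_j|2^jte^{-2^jt}|$ is bounded on the sector $|\arg t|\le\pi/4$. It is strongly continuous because the finitely supported vectors are dense. We shall take $\cA(t):=(I-C(t))A$ with $C(t)\in\cL(X)$, so that the equation reads $u'+Au=C(t)Au$.

\smallskip
\emph{The oscillations.} For $n\ge1$, with all sums taken over $2^n\le j<2^{n+1}$, put
\begin{align*}
\varphi_n(t)&:=2^{-n/q_1}\sum_je^{i2^jt}(e_j,0),\\
v_n(t)&:=2^{-n/q_1}\sum_j\frac{e^{i2^jt}}{2^j(1+i)}\Big(e_j,-\frac{e_j}{1+i}\Big),\\
\langle\psi_n(t),(x,y)\rangle&:=2^{-n(1-1/q_0)}\sum_je^{-i2^jt}y_j .
\end{align*}
Then $v_n'+Av_n=\varphi_n$, and the second component of $Av_n$ is $\frac12\,2^{-n/q_1}\sum_je^{i2^jt}e_j$. Therefore
\begin{equation}\label{gain}
\langle\psi_n(t),Av_n(t)\rangle=2^{n\alpha-1}.
\end{equation}
We have $\|\varphi_n\|=1$, $\|\psi_n\|\le1$ and $\|v_n\|\lesssim2^{-2^n}$. Differentiation in $t$ multiplies these bounds by at most $\Lambda_n:=2^{2^{n+1}}$.

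\smallskip
\emph{The perturbation.} Let $\eps_n:=8\cdot2^{-n\alpha}$ and $W_m:=[1-2^{-m},1-2^{-m-1}]$. Choose a smooth function $\chi_m$, supported in the interior of $W_m$, such that $0\le\chi_m\le1$, $\chi_m=1$ on the middle third of $W_m$, $|\chi_m'|\lesssim2^m$ and $|\chi_m''|\lesssim4^m$. Put $\psi_{m,n}:=\psi_n$ for $n\ge m$, and $\langle\psi_{m,m-1}(t),(x,y)\rangle:=e^ty_0$. Define operators of rank at most one by
\begin{align*}
C_{m,n}z&:=\eps_n\langle\psi_{m,n-1},z\rangle\big(\chi_m\varphi_n+(n-m+1)\chi_m'v_n\big),\qquad m\le n\le4m,\\
C_{m,4m+1}z&:=\eps_{4m+1}\langle\psi_{4m},z\rangle\,\chi_m\,(0,e_1).
\end{align*}
Let $C:=\sum_{m\ge m_0}\sum_{n=m}^{4m+1}C_{m,n}$, where $m_0\ge1$.

Since $m\le n$, we have $\|C_{m,n}\|\lesssim\eps_n$ and $\|C_{m,n}'\|\lesssim\eps_n\Lambda_n$. For fixed $n$, the functions $C_{m,n}$ have disjoint supports. Hence $\sup_t\|C(t)\|\lesssim2^{-m_0\alpha}$, and for large $m_0$ all $\cA(t)$ belong to $\cH(D,X)$. Moreover,
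\[
\omega_C(\delta)\lesssim\sum_{n\ge1}2^{-n\alpha}\min(1,\delta\Lambda_n)\lesssim(\log(1/\delta))^{-\alpha}.
\]
For the last step, note that the terms with $\Lambda_n\le\delta^{-1/2}$ contribute $O(\delta^{1/2})$, while the others have $2^n\gtrsim\log(1/\delta)$.

\smallskip
\emph{The solution.} On $[0,1)$ put
\[
u_{m,n}:=\eps_n4^{n-m}\chi_m^{\,n-m+1}v_n,\qquad
u:=e^{-t}(0,e_0)+b(t)(0,e_1)+\sum_{m\ge m_0}\sum_{n=m}^{4m}u_{m,n},
\]
where the scalar function $b$ is determined by
\[
b(0)=0,\qquad b'+2b=\sum_{m\ge m_0}\eps_{4m+1}4^{3m+1}\chi_m^{\,3m+2}.
\]
The sums are locally finite on $[0,1)$. By \eqref{gain}, on $W_m$ we have
\[
\langle\psi_{m,n},Au\rangle=4^{n-m+1}\chi_m^{\,n-m+1},\qquad m-1\le n\le4m .
\]
It follows that $u_{m,n}'+Au_{m,n}=C_{m,n}Au$ for $m\le n\le4m$, and that $(b'+2b)(0,e_1)=C_{m,4m+1}Au$ on $W_m$. Since $A(0,e_j)=2^j(0,e_j)$, we conclude that $u'+Au=C(t)Au$.

Finally, $\alpha\le1$ gives $\eps_{4m+1}\ge4\cdot2^{-4m}$. The function $b'+2b$ is non-negative, and its integral over $W_m$ is at least
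\[
4\cdot2^{-4m}\cdot4^{3m+1}\cdot\tfrac13\,2^{-m-1}\ge2^m .
\]
Hence $\|u(t)\|\ge b(t)\to\infty$ as $t\to1$.
\end{proof}

We say that a continuous family $\cA\colon[0,1]\to\cH(D,X)$ \emph{blows up} if its equation has a classical solution on $[0,1)$ which is unbounded in $X$.

\begin{corollary}\label{cor}
The following assertions hold.
\begin{itemize}
\item[(i)] Let $X=L^r(0,1)$ with $1<r<\infty$, $r\neq2$, and let $\alpha:=|1/r-1/2|$. No family with modulus $o((\log(1/\delta))^{-\alpha})$ blows up, and some family with modulus $O((\log(1/\delta))^{-\alpha})$ does.
\item[(ii)] Let $X$ have an unconditional basis. Then no continuous family on $X$ blows up if and only if $X$ is isomorphic to a Hilbert space.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The first claim follows from Theorem \ref{thm modulus}(ii). The space $L^r(0,1)$ contains a complemented copy of $\ell^r\oplus\ell^2$. Extending the family of Theorem \ref{thm sharp} by zero on the complement proves the second claim.

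(ii) On a Hilbert space the operator $\cA(1)$ has m.r.\ \cite{dS64}. Theorem \ref{thm char}(ii), applied on an interval close to $t=1$, excludes blow-up. If $X$ is not isomorphic to a Hilbert space, then by \cite{KaLa00} it carries a negative generator of an analytic semigroup without m.r., and Theorem \ref{thm flex}(ii) applies.
\end{proof}

\begin{remark}
(a) The operator $-\Delta$ on $L^1(\R^n)$ or $C_0(\R^n)$ does not have m.r.; see \cite[Subsection 17.4.a]{HNVW24}. So Theorem \ref{thm flex} applies to the heat equation in these spaces. By Theorem \ref{thm modulus}, a perturbation which causes blow-up cannot have modulus $o(1/\log(1/\delta))$.

(b) By \cite[Section 3]{KMS25}, the part of a generator of a bounded analytic semigroup in a $K$-method space with parameter $L^1_w$ has $L^1$-m.r., provided that the Calder\'on operator is bounded on $L^1_w$. By Theorem \ref{thm char}, the norm of such a space is an a priori bound which is stable under small continuous perturbations. In contrast, Theorem \ref{thm char} and \cite{Ba80,GuDe95} show that no unbounded generator on a reflexive space is stable in this sense, either in $X$ or in $D$.

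(c) Our perturbations are abstract operators. The results do not assert that blow-up can be produced by varying the coefficients of a differential operator. Also, the threshold \eqref{log cond} is sharp for the class of all families on the spaces considered above. We have not determined the exact threshold for each individual operator without m.r.
\end{remark}

\end{document}
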